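\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\fz{{\mathfrak z}}
\newcommand\fso{{\mathfrak{so}}}
\newcommand\cC{{\mathcal C}}
\newcommand\cK{{\mathcal K}}
\newcommand\bx{{\mathbf x}}
\newcommand\by{{\mathbf y}}
\newcommand\bz{{\mathbf z}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\tr{\operatorname{tr}}
\newcommand\im{\operatorname{im}}
\newcommand\Span{\operatorname{span}}

\title{Local Metrics with a Parallel Two-Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

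\begin{document}
\maketitle

\begin{abstract}
By work of Boubel, a local description of the pseudo-Riemannian metrics with a parallel symmetric endomorphism field is known. For a skew-symmetric field, that is, for a parallel 2-form, his results leave open the case in which the field is nilpotent. In the present paper, we integrate the structure equations in this case, for every Jordan type and every signature. The result is an explicit formula for all such metrics in terms of arbitrary potentials. We use it to show that the centraliser of every element $A\in\fso(p,q)$ is a holonomy algebra. For $A\neq0$, we prove that this centraliser is the holonomy algebra of a Ricci-flat metric if and only if $A$ is nilpotent and its Jordan type is neither $(k)$ nor $(k,1,1)$.

\medskip
\noindent{\it Key words:} holonomy; pseudo-Riemannian manifold; parallel 2-form; K\"ahler potential; Ricci-flat metric

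\noindent{\it Mathematics Subject Classification:} 53C29; 53B30; 53C50; 53C10
\end{abstract}

\section{Introduction}

The local description of metrics with a parallel tensor of valence two is a classical problem, which goes back to Eisenhart \cite{E}. Such a tensor can be regarded as a field of endomorphisms. Its symmetric and skew-symmetric parts are parallel separately, so there are two basic cases. For a Riemannian metric both are elementary: a parallel symmetric field leads to a product, and a parallel 2-form leads to K\"ahler factors, each of which is given by a potential. For an indefinite metric the field can have non-trivial Jordan blocks, and these do not lead to a splitting.

The symmetric case is understood. Kru\v{c}kovi\v{c} and Solodovnikov \cite{KS} obtained partial results. Bolsinov and Tsonev \cite{BT} proved that the centraliser in $\fso(p,q)$ of any symmetric operator is a holonomy algebra. Boubel \cite{Bo} parametrised the germs of metrics with a parallel symmetric nilpotent field, also in the presence of a commuting K\"ahler structure or one of its analogues. As we recall in Section~\ref{S2}, this covers the invertible skew-symmetric fields as well. The skew-symmetric nilpotent case is left open in the introduction of \cite{Bo}, where it is pointed out that it calls for counterparts of $\partial$, $\bar\partial$ and the Dolbeault lemma.

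Normal forms are known for special Jordan types. In Lorentzian signature one is led to metrics with a parallel null vector field, whose Ricci-flat holonomy algebras are part of Galaev's classification \cite{Ga}. If all Jordan blocks have size two, one obtains the null-K\"ahler metrics. Dunajski \cite{D} expressed these by a single potential and determined the generality of the Ricci-flat ones; for signature $(2,2)$ see also \cite{Br}. To our knowledge, no description for a general Jordan type has appeared.

In the present paper we treat all Jordan types. We follow the scheme that Fino and Kath \cite{FK} used for subalgebras of $\mathfrak g_2^*$. One passes to adapted coordinates, turns the condition that the connection form take values in the given Lie algebra into differential equations, and solves these to get a normal form. Then one chooses the free functions so that the curvature and its derivatives fill the whole Lie algebra. For the centraliser of a nilpotent element the equations can be solved one power of the endomorphism at a time.

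\begin{Theorem}\label{T1}
Let $N$ be a parallel nilpotent skew-symmetric endomorphism field on a smooth pseudo-Riemannian manifold $(M,g)$, and let $\nu_k$ be the number of its Jordan blocks of size at least $k$. Around each point there are coordinates in which $N$ is constant and
\[
g=G_1(f_1)+G_2(f_2)+\cdots .
\]
Here $G_k$ is the linear differential operator \eqref{EG}, and the potential $f_k$ is given by
\begin{enumerate}\itemsep=0pt
\item[$1)$] a symmetric $(\nu_k\times\nu_k)$-matrix of functions of $\nu_k$ variables and one function of $\nu_k+\nu_{k+1}$ variables, if $k$ is odd,
\item[$2)$] a $1$-form in $\nu_k$ variables, if $k$ is even.
\end{enumerate}
Conversely, for arbitrary smooth potentials this sum is a metric for which $N$ is skew-symmetric and parallel, provided only that it is non-degenerate.
\end{Theorem}

Together with \cite{Bo}, this completes the local description of metrics with a parallel 2-form. Next we obtain the skew-symmetric counterpart of the theorem of Bolsinov and Tsonev. For invertible $A$ it also follows from \cite{Bo}.

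\begin{Theorem}\label{T2}
For each $A\in\fso(p,q)$, the centraliser $\fz(A)\subset\fso(p,q)$ is the holonomy algebra of a local metric of signature $(p,q)$ whose coefficients are polynomials of degree at most two.
\end{Theorem}

The unitary algebra is the centraliser of a complex structure, and it is not the holonomy algebra of a Ricci-flat metric. Nilpotent elements behave differently.

\begin{Theorem}\label{T3}
Let $0\neq A\in\fso(p,q)$. Then $\fz(A)$ is the holonomy algebra of a Ricci-flat metric of signature $(p,q)$ if and only if $A$ is nilpotent and its Jordan type is neither $(k)$ nor $(k,1,1)$ for any $k$. In that case the metric can be chosen real-analytic.
\end{Theorem}

Several tools are borrowed. The substitution of truncated power series into functions is the calculus of \cite{Bo}. The linearity of the equations, and the idea of building a quadratic metric from pairs of Jordan blocks, are taken from \cite{BT}. Analytic Ricci-flat metrics are obtained from Malgrange's form of the Cartan--K\"ahler theorem \cite{M}, which Gasqui \cite{Gq} applied to the Einstein equations.

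\medskip
\noindent{\bf Notation.} For 1-forms we put $\alpha\cdot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$ and $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$. The letter $t$ is a formal variable, $s=t^2$, and $[t^r]F$, $[s^r]F$ denote coefficients of a series $F$. We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $R(X,Y,Z,W)=g(R(X,Y)Z,W)$ and $\Ric(Y,Z)=\tr(X\mapsto R(X,Y)Z)$. The Jordan type of a nilpotent map is the list of the sizes of its blocks.

\section{Centralisers and their structure equations}\label{S2}

Let $A$ be a parallel skew-symmetric endomorphism field on $(M,g)$. By the de Rham--Wu theorem \cite{W}, $M$ is locally a product in which $A$ is nilpotent on one factor and has eigenvalues $\{\pm\lambda,\pm\bar\lambda\}$, $\lambda\ne0$, on each of the others. On a factor of the second kind the semisimple part of $A$ defines a K\"ahler, para-K\"ahler or complex K\"ahler structure. The product of this structure with the nilpotent part of $A$ is symmetric and nilpotent. These are the cases $(2)$, $(2')$ and $(2^{\CC})$ of \cite{Bo}. So a normal form is needed only for nilpotent $A$. In this section, however, $A$ is arbitrary.

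We use the following theorem of Shirokov and Lehmann-Lejeune, see \cite{L,Th,BT}: \emph{an endomorphism field that is parallel for a torsion-free connection has constant coefficients in suitable local coordinates}. Hence we work near $0$ in a real vector space $V$, and $A$ is constant. In formulas with partial derivatives, $X,Y,Z,W$ are constant vector fields. For a symmetric 2-tensor field $u$ put
\[
\Gamma_u(X,Y,Z)=\tfrac12\big(\partial_Xu(Y,Z)+\partial_Yu(X,Z)-\partial_Zu(X,Y)\big).
\]

\begin{Definition}
The tensor field $u$ is called \emph{compatible} if
\begin{gather}\label{Ese}
u(AX,Y)=-u(X,AY),\qquad \Gamma_u(X,AY,Z)=-\Gamma_u(X,Y,AZ).
\end{gather}
\end{Definition}

For a metric $g$ we have $\Gamma_g(X,Y,Z)=g(\nabla_XY,Z)$. Thus $g$ is compatible if and only if $A$ is skew-symmetric and commutes with the connection form of the coordinate frame, that is, if and only if $A$ is skew-symmetric and parallel. Given the first equation in \eqref{Ese}, the second one says that
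\begin{gather}\label{Esym}
\partial_{AY}u(X,Z)+\partial_Yu(X,AZ)\quad\text{is symmetric in $Y$ and $Z$.}
\end{gather}
The equations are linear with constant coefficients, and we also consider degenerate solutions. The homogeneous terms in the Taylor series of a compatible tensor are compatible.

Fix a constant compatible metric $g_0$. We use it to identify $\fz(A)$ with the space of 2-forms $\beta$ satisfying $\beta(AX,Y)+\beta(X,AY)=0$. Choose a Jordan basis of $V\otimes\CC$, real on the generalised kernel of $A$. Let the $i$-th block have size $k_i$, eigenvalue $\lambda_i$ and coordinates $z_{i,0},\dots,z_{i,k_i-1}$, numbered such that
\[
\bz_i:=\sum_r z_{i,r}t^r\qquad\text{satisfies}\qquad d\bz_i\circ A\equiv(\lambda_i+t)\,d\bz_i \mod t^{k_i}.
\]
Put $\bz_i^*(t)=\bz_i(-t)$, $k_{ij}=\min(k_i,k_j)$ and $m_i=\lfloor k_i/2\rfloor$. If $\lambda_i=0$, we write
\[
\bz_i=\bx_i+t\by_i,\qquad \bx_i=\sum_r z_{i,2r}s^r,\qquad \by_i=\sum_r z_{i,2r+1}s^r .
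\]
An $A$-invariant pairing of the blocks $i$ and $j$ is a linear form on $\CC[t,t']/(t^{k_i},t'^{k_j},\lambda_i+\lambda_j+t+t')$. This algebra is $\CC[t]/(t^{k_{ij}})$ if $\lambda_i+\lambda_j=0$, and it is zero otherwise. Moreover, $[t^r]\,d\bz_i\otimes d\bz_i^*$ is symmetric for even $r$ and skew for odd $r$. Therefore a basis of $\fz(A)\otimes\CC$ is given by
\begin{equation}\label{Ebasis}
\begin{aligned}
\beta_{ij}^r&=[t^r]\,d\bz_i\wedge d\bz_j^*, && i<j,\quad \lambda_i+\lambda_j=0,\quad 0\le r<k_{ij},\\
\beta_i^r&=[s^r]\,d\bx_i\wedge d\by_i, && \lambda_i=0,\quad 0\le r<m_i.
\end{aligned}
\end{equation}

The linearised curvature of $u$ is
\[
R^u(X,Y,Z,W)=\partial_X\Gamma_u(Y,Z,W)-\partial_Y\Gamma_u(X,Z,W),
\]
and $\Ric^u$ denotes its Ricci contraction with respect to $g_0$. The tensor $R^u$ has the symmetries of a curvature tensor. If $u$ is compatible, it takes values in $S^2\fz(A)$. If we add a homogeneous polynomial tensor $u$ of degree $d\ge2$ to a metric with value $g_0$ at $0$, then the Christoffel symbols change by $O(|z|^{d-1})$, and $R$ and $\Ric$ change by $R^u+O(|z|^{d-1})$ and $\Ric^u+O(|z|^{d-1})$.

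Most of our curvature computations reduce to two variables. Let $\varphi,\psi$ be linear forms on $V$ with values in a commutative algebra $B$, let $\ell$ be a linear form on $B$, and let $a,b,c\in B[\varphi,\psi]$. By the chain rule, $u=\ell\big(a\,d\varphi^2+2b\,d\varphi\cdot d\psi+c\,d\psi^2\big)$ satisfies
\begin{gather}\label{E2d}
R^u=\ell\big(\kappa\,(d\varphi\wedge d\psi)\otimes(d\varphi\wedge d\psi)\big),\qquad \kappa=\tfrac12\big(a_{\psi\psi}-2b_{\varphi\psi}+c_{\varphi\varphi}\big).
\end{gather}

Finally, let $A=N$ be nilpotent, and put $x_i=z_{i,0}$. We recall the standard test for non-degeneracy.

\begin{Lemma}\label{Lnd}
A symmetric bilinear form $h$ with $h(N\cdot,\cdot)=-h(\cdot,N\cdot)$ is non-degenerate if and only if, for each $k$, the matrix $\big(h(N^{k-1}\partial_{x_i},\partial_{x_j})\big)_{k_i=k_j=k}$ is invertible.
\end{Lemma}

\begin{proof}
The radical of $h$ is $N$-invariant, so it is zero if and only if it meets $\ker N$ trivially. The pairing between $\ker N$ and $V/\im N$ has the matrix $h(N^{k_i-1}\partial_{x_i},\partial_{x_j})$. Its entries vanish for $k_j<k_i$, so it is block triangular with the stated diagonal blocks.
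\end{proof}

For even $k$ this matrix is skew. Hence blocks of even size occur with even multiplicity.

\section{Local metrics with holonomy in a centraliser}\label{S3}

\subsection{Adapted coordinates and potentials}

In this subsection $A=N$ is nilpotent, and $U\subset V$ is a product of open intervals containing $0$. We write $x_i=z_{i,0}$, $y_i=z_{i,1}$ and $I_k=\{i\,|\,k_i\ge k\}$, so that $\nu_k=|I_k|$. If $k_i=1$, then $y_i$ is an auxiliary variable.

\begin{Definition}\label{Dpot}
For odd $k$, a \emph{potential of level $k$} is a function
\[
f=\tfrac12\sum_{i,j\in I_k}H_{ij}\,y_iy_j+\Theta,
\]
where the $H_{ij}=H_{ji}$ depend on $(x_l)_{l\in I_k}$, and $\Theta$ depends on $(x_l)_{l\in I_k}$ and $(y_l)_{l\in I_{k+1}}$. For even $k$, it is a function
\[
f=\sum_{j\in I_k}a_j\,y_j,
\]
where $\alpha=\sum_{j\in I_k} a_j\,dx_j$ is a 1-form in the variables $(x_l)_{l\in I_k}$. All functions are smooth. We call $f$ \emph{normalised} if $\Theta=O(|y|^3)$ or $\sum a_jx_j=0$, respectively. We put
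\begin{equation}\label{EG}
\begin{split}
G_k(f)=[s^{\lfloor k/2\rfloor}]\sum_{i,j\in I_k}\Big(&\big(f_{y_iy_j}-sf_{x_ix_j}\big)\big(d\bx_i\cdot d\bx_j-s\,d\by_i\cdot d\by_j\big)\\
&+2s\big(f_{x_iy_j}-f_{x_jy_i}\big)\,d\by_i\cdot d\bx_j\Big).
\end{split}
\end{equation}
Here the derivatives of $f$ are evaluated at $(\bx,\by)$ by Taylor expansion about $(x,y)$.
\end{Definition}

If one sets $s=-1$, the summand in \eqref{EG} becomes the usual expression for a K\"ahler metric in terms of its potential.

\begin{Lemma}\label{LG}
Let $f$ be a potential of level $k$. Then $G_k(f)$ is a compatible tensor field on $U$, and
\begin{gather}\label{Elead}
G_k(f)(N^{k-1}\cdot,\cdot)=\begin{cases}\sum_{i,j} f_{y_iy_j}\,dx_i\otimes dx_j,& k\text{ odd},\\ d\alpha,&k\text{ even}.\end{cases}
\end{gather}
In particular, $G_k(f)(N^k\cdot,\cdot)=0$.
\end{Lemma}

\begin{proof}
Enlarge all Jordan blocks to a common size greater than $k+1$. This gives a space $\tilde V$ and a surjection $\pi\colon\tilde V\to V$ that commutes with $N$ and forgets the new coordinates. On $\tilde V$ we have $d\bx_i\circ N=s\,d\by_i$ and $d\by_i\circ N=d\bx_i$ modulo $s^{\lfloor k/2\rfloor+1}$. Let $h$ be the Hessian of $f$ at $(\bx,\by)$, evaluated on $(d\bx,d\by)$, and put $\hat f=[s^{\lfloor k/2\rfloor}]f(\bx,\by)$. Expanding $h$, we see that \eqref{EG}, read on $\tilde V$, equals
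\begin{gather}\label{EG2}
G(X,Y)=[s^{\lfloor k/2\rfloor}]\big(h(NX,NY)-s\,h(X,Y)\big)=\partial_{NX}\partial_{NY}\hat f-\partial_{N^2X}\partial_Y\hat f .
\end{gather}
Let $N_1,N_2,N_3$ denote the insertion of $N$ into the first, second and third argument of a tensor. Since $N^2$ acts on $(d\bx,d\by)$ as multiplication by $s$, the operators $N_1^2$ and $N_2^2$ agree on the second derivative of $\hat f$, and $N_1^2,N_2^2,N_3^2$ agree on its third derivative $T$. We have
\[
G=(N_1N_2-N_1^2)\,\partial^2\hat f,\qquad 2\Gamma_G=(N_2N_3+N_1N_3-N_1N_2-N_1^2)\,T.
\]
Multiplying out gives $(N_1+N_2)G=0$ and $(N_2+N_3)\Gamma_G=0$. So $G$ is compatible on $\tilde V$.

Next we check that $G$ involves only the $z_{i,r}$ with $r<k_i$ and their differentials. Only indices $i\in I_k$ occur. Let $k=2m-1$. The terms of \eqref{EG} that have a factor $s$ involve only $z_{i,r}$ with $r\le 2m-3$. The remaining term is $[s^{m-1}]\sum f_{y_iy_j}d\bx_i\cdot d\bx_j$. It involves $z_{i,r}$ with $r\le 2m-2$, and $z_{i,2m-1}$ only if some $f_{y_jy_l}$ depends on $y_i$. In that case $k_i\ge2m$. If $k=2m$, then $f_{y_iy_j}=0$, so all terms have a factor $s$ and involve only $r\le2m-1$. Thus $G$ is the pull-back of a tensor field on $U$. This field is compatible because $\pi$ is surjective.

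Finally we use \eqref{EG2} and $h(N^2X,Y)=s\,h(X,Y)$. They show that $G(N^{k-1}X,Y)$ is the value at $s=0$ of $h(NX,NY)$ for odd $k$, and of $h(X,NY)-h(NX,Y)$ for even $k$. This is \eqref{Elead}. The last assertion follows from $dx_i\circ N=0$.
\end{proof}

\begin{Proposition}\label{Pnf}
A smooth symmetric tensor field $u$ on $U$ is compatible if and only if $u=\sum_kG_k(f_k)$ for normalised potentials $f_k$ of level $k$. These are uniquely determined by $u$. The tensor $u$ is non-degenerate at a point if and only if the matrices
\[
(H_{ij})_{k_i=k_j=k}\quad (k\text{ odd}),\qquad \big(d\alpha(\partial_{x_i},\partial_{x_j})\big)_{k_i=k_j=k}\quad (k\text{ even})
\]
belonging to the $f_k$ are all invertible at that point.
\end{Proposition}

\begin{proof}
Such a sum is compatible by Lemma~\ref{LG}. Conversely, let $u$ be compatible and suppose that $u(N^k\cdot,\cdot)=0$. Put $b=u(N^{k-1}\cdot,\cdot)$. We claim that $b$ equals the right-hand side of \eqref{Elead} for exactly one normalised potential $f$ of level $k$. Then $u'=u-G_k(f)$ is compatible and $u'(N^{k-1}\cdot,\cdot)=0$. Existence and uniqueness follow by descending induction on $k$.

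The tensor $b$ is symmetric for odd $k$ and skew for even $k$. It vanishes if one argument is in $\im N$ or in $\ker N^{k-1}$. Hence
\[
b=\sum_{i,j\in I_k}b_{ij}\,dx_i\otimes dx_j.
\]
Write $\Gamma=\Gamma_u$. As $\Gamma$ is symmetric in its first two arguments, \eqref{Ese} gives $\Gamma(NX,Y,Z)=\Gamma(X,NY,Z)=-\Gamma(X,Y,NZ)$. Together with $\partial_Yu(X,Z)=\Gamma(Y,X,Z)+\Gamma(Y,Z,X)$ this yields
\begin{gather}\label{Edb}
\partial_Yb(X,Z)=\Gamma(N^{k-1}Y,X,Z)+(-1)^{k-1}\Gamma(N^{k-1}Y,Z,X).
\end{gather}

Let $k$ be even. Since $\Gamma(N^{k-1}Y,X,Z)$ is symmetric in $X$ and $Y$, the cyclic sum of \eqref{Edb} vanishes. So $b$ is closed. A closed form that contains only the differentials $dx_i$, $i\in I_k$, has coefficients that depend only on these $x_i$. The radial homotopy formula gives $b=d\alpha$ with $\sum a_jx_j=0$. This $\alpha$ is unique, because a closed 1-form that annihilates the radial vector field is zero.

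Let $k$ be odd. By \eqref{Edb}, $b$ is constant along $\ker N^{k-1}$. In particular, it does not depend on $x_l$ for $l\notin I_k$, nor on $y_l$ for $l\notin I_{k+1}$. Replacing $X$ by $N^{k-1}X$ in \eqref{Esym}, we obtain
\begin{gather}\label{Edb2}
\partial_{NY}b(X,Z)=\partial_{NZ}b(X,Y).
\end{gather}
For $Z\in\im N$ the left-hand side vanishes, so $b$ is constant along $\im N^2$. Thus $b$ depends only on $(x_l)_{l\in I_k}$ and $(y_l)_{l\in I_{k+1}}$. Equation \eqref{Edb2} now says that
\[
(b_{ij})_{y_l}=(b_{il})_{y_j},
\]
where a derivative by $y_j$ is zero for $j\notin I_{k+1}$. Put $H_{ij}=b_{ij}|_{y=0}$ and $c_{ij}=b_{ij}-H_{ij}$. Then $c_{ij}=0$ unless $i,j\in I_{k+1}$, and $(c_{ij})_{y_l}$ is totally symmetric. We apply the Poincar\'e lemma twice in the variables $y$. It gives a unique $\Theta=O(|y|^3)$ with $\Theta_{y_iy_j}=c_{ij}$, namely
\[
\Theta(x,y)=\int_0^1(1-\tau)\sum_{i,j}c_{ij}(x,\tau y)\,y_iy_j\,d\tau.
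\]
This proves the claim.

Now let $k_i=k_j=k$. Only $G_k(f_k)$ contributes to $u(N^{k-1}\partial_{x_i},\partial_{x_j})$. Indeed, the terms of lower level vanish on $\im N^{k-1}$, and those of higher level do not involve the blocks $i$ and $j$. The last assertion therefore follows from \eqref{Elead} and Lemma~\ref{Lnd}.
\end{proof}

Lemma~\ref{LG} and Proposition~\ref{Pnf} prove Theorem~\ref{T1}.

\begin{Remark}
The proposition determines the generality of compatible metrics in fixed adapted coordinates. Each odd $k$ contributes one function of $\nu_k+\nu_{k+1}$ variables (if $\nu_{k+1}>0$) and $\nu_k(\nu_k+1)/2$ functions of $\nu_k$ variables. Each even $k$ contributes a closed 2-form in $\nu_k$ variables. We have not divided by the coordinate changes that preserve $N$, so different potentials can give isometric metrics.
\end{Remark}

\begin{Example}
For Jordan type $(3,2,2)$ the signature is $(4,3)$ or $(3,4)$. The coordinates are $x_i,y_i$, $i=1,2,3$, and $w=z_{1,2}$. With $\omega_{ij}=(a_j)_{x_i}-(a_i)_{x_j}$, the general metric is
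\begin{align*}
g={}&H\big(2\,dx_1\cdot dw-dy_1^2\big)+\big(H'w-\tfrac12H''y_1^2\big)dx_1^2\\
&+2\sum_{i,j}\omega_{ij}\,dy_i\cdot dx_j+\sum_{i,j}\Big(\Theta_{y_iy_j}-\sum_l(a_l)_{x_ix_j}y_l\Big)dx_i\cdot dx_j .
\end{align*}
Here $H(x_1)$, $a_j(x)$ and $\Theta(x,y)$ are arbitrary subject to $H\neq0$ and $\omega_{23}\ne0$. If all blocks have size two, only terms like those in the second line occur. Choosing Darboux coordinates for $d\alpha$, we then recover the normal form of \cite{D}.
\end{Example}

\subsection{Realisation of the centraliser as a holonomy algebra}

Now $A$ is arbitrary again. For $i<j$ with $\lambda_i+\lambda_j=0$ and for $e\ge1$ we put
\begin{gather}\label{Eqij}
u_{ij}^e=[t^{k_{ij}-1}]\,(\bz_i\bz_j^*)^e\,d\bz_i\cdot d\bz_j^* .
\end{gather}
This complex-valued tensor is compatible. To see this, take $\varphi=\bz_i$ and $\psi=\bz_j^*$ with values in $B=\CC[t]/(t^{k_{ij}})$, and let $F=(\varphi\psi)^e$. Then $A$ multiplies $d\varphi$ by $\lambda_i+t$ and $d\psi$ by $-(\lambda_i+t)$, and
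\[
\Gamma_{u^e_{ij}}=\tfrac12[t^{k_{ij}-1}]\big(F_\varphi\,d\varphi\otimes d\varphi\otimes d\psi+F_\psi\,d\psi\otimes d\psi\otimes d\varphi\big).
\]
For $\lambda_i=0$, $k_i\ge2$ and $e\geq2$ we put
\begin{gather}\label{Eqi}
u_i^e=[s^{m_i-1}]\,\by_i^e\big(d\bx_i^2-s\,d\by_i^2\big).
\end{gather}
This is a multiple of $G_{2m_i-1}(y_i^{e+2})$, so it is compatible as well. Formula \eqref{E2d} gives
\begin{equation}\label{ERu}
\begin{aligned}
R^{u_{ij}^e}&=-\tfrac{e^2}2\,[t^{k_{ij}-1}]\,(\bz_i\bz_j^*)^{e-1}(d\bz_i\wedge d\bz_j^*)\otimes(d\bz_i\wedge d\bz_j^*),\\
R^{u_i^e}&=\tfrac{e(e-1)}2\,[s^{m_i-1}]\,\by_i^{e-2}(d\bx_i\wedge d\by_i)\otimes(d\bx_i\wedge d\by_i).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}]
The tensor $u=\sum u_{ij}^1+\sum u_i^2$ is compatible and homogeneous of degree two. By \eqref{ERu},
\[
R^u=-\tfrac12\sum_{i<j}\ \sum_{r+r'=k_{ij}-1}\beta_{ij}^r\otimes\beta_{ij}^{r'}+\sum_i\ \sum_{r+r'=m_i-1}\beta_i^r\otimes\beta_i^{r'} .
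\]
In the basis \eqref{Ebasis}, the matrix of $R^u$ has exactly one non-zero entry in each row and column, so it is invertible. The real and imaginary parts $u'$, $u''$ of $u$ are compatible. The determinant of $R^{u'+cu''}$ is a polynomial in $c$ that does not vanish at $c=\sqrt{-1}$. Hence it is non-zero for some real $c$.

For this $c$, the metric $g=g_0+u'+cu''$ is compatible on a small ball. So its holonomy algebra is contained in $\fz(A)$. Its curvature tensor at $0$ is $R^{u'+cu''}$, whose image is all of $\fz(A)$. The Ambrose--Singer theorem \cite{AS} finishes the proof.
\end{proof}

\begin{Remark}
The curvature at $0$ of a compatible metric with $g(0)=g_0$ is a polynomial in its 2-jet. Hence the holonomy algebra equals $\fz(A)$ whenever this 2-jet lies outside a proper algebraic subset.
\end{Remark}

\begin{Example}
For a single nilpotent block of size five, with coordinates $z_0,\dots,z_4$, we obtain
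\[
g=2\,dz_0\cdot dz_4-2\,dz_1\cdot dz_3+dz_2^2+z_1^2\big(2\,dz_0\cdot dz_2-dz_1^2\big)+2z_1z_3\,dz_0^2 .
\]
This metric is non-degenerate on all of $\RR^5$, and its holonomy algebra is $\Span\{N,N^3\}$.
\end{Example}

\section{Ricci-flat metrics}\label{S4}

\subsection{The Ricci tensor}

For nilpotent $N$ we put $\cK=\ker N\cap\im N$. This is the radical of $g$ on $\ker N$. The quotient $\mathcal S=\ker N/\cK$ inherits a metric and a connection. Its rank is the number of blocks of size one. Part 1) of the next lemma is known, see \cite[Section 3]{Bo2}.

\begin{Lemma}\label{LRic}
Let $g$ be a compatible metric.
\begin{enumerate}\itemsep=0pt
\item[$1)$] We have $2\Ric(Y,AZ)=-\tr(A\circ R(Y,Z))$. If $A=N$ is nilpotent, then $\Ric(N\cdot,\cdot)=0$.
\item[$2)$] If $A=N$ is nilpotent, then $\Ric$ is a compatible tensor.
\item[$3)$] Let $A=N$ be nilpotent, and let $(e_a)$ be a basis of a complement of $\cK$ in $\ker N$ with $g(e_a,e_b)=\varepsilon_a\delta_{ab}$, $\varepsilon_a=\pm1$. Then $\Ric(Y,Z)=\sum_b\varepsilon_bR(e_b,Y,Z,e_b)$ for all $Z\in\ker N$.
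\end{enumerate}
\end{Lemma}

\begin{proof}
1) The operator $R(X,Y)$ commutes with $A$, and pair symmetry gives $R(AX,Y)=-R(X,AY)$. Hence the trace of $X\mapsto AR(X,Y)Z$ equals both $\Ric(Y,AZ)$ and $-\Ric(AY,Z)$. Apply $A$ to the first Bianchi identity and take the trace over $X$. This gives the formula. If $N$ is nilpotent, then so is $N\circ R(Y,Z)$, and its trace vanishes.

2) The first equation in \eqref{Ese} holds by 1). The contracted second Bianchi identity gives
\[
(\nabla_{NY}\Ric)(Z,X)-(\nabla_Z\Ric)(NY,X)=\tr\big(W\mapsto(\nabla_WR)(NY,Z)X\big).
\]
The right-hand side is symmetric in $Y$ and $Z$, and the second term on the left vanishes. Since $\nabla_{NY}X=N\nabla_XY$ lies in $\im N$, the first term equals $\partial_{NY}\Ric(Z,X)$. This proves \eqref{Esym}.

3) The map $X\mapsto R(X,Y)Z$ takes values in $\ker N$. For $X\in\im N$ we have $R(Z,X)=0$, so $R(X,Y)Z=-R(Y,Z)X$ by the Bianchi identity. Hence the map preserves $\cK$ and agrees there with $-R(Y,Z)$. Now $\cK$ is filtered by the spaces $\ker N\cap\im N^{k-1}$, $k\geq2$. By Lemma~\ref{Lnd}, each successive quotient carries a non-degenerate $\fz(N)$-invariant bilinear form, induced by $(N^{k-1}X,N^{k-1}X')\mapsto g(N^{k-1}X,X')$. So $R(Y,Z)$ has trace zero on $\cK$. What remains is the trace on $\mathcal S$.
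\end{proof}

\subsection{The excluded types}

\begin{Proposition}\label{Pexc}
Let $A\ne0$. Suppose that $A$ is not nilpotent, or that it is nilpotent of Jordan type $(k)$ or $(k,1,1)$. Then no Ricci-flat metric has holonomy algebra $\fz(A)$.
\end{Proposition}

\begin{proof}
Suppose that there is such a metric. On the universal cover, $A$ extends to a parallel field. In each case we show that all curvature operators lie in a proper parallel subbundle of $\fz(A)$. This contradicts the Ambrose--Singer theorem.

If $A$ is not nilpotent, then $\tr A^{2j+2}\ne0$ for some $j\geq0$. Lemma~\ref{LRic}, applied to $A^{2j+1}$, shows that $\tr(A^{2j+1}R(Y,Z))=0$. The element $A\in\fz(A)$ does not satisfy this linear condition.

Let $A=N$ be of type $(k,1,1)$, and put $\rho=R(e_1,e_2,\cdot,\cdot)$. This is the curvature form of $\mathcal S$. Since $R(e_a,NX)=0$, the Bianchi identity gives $\rho(N\cdot,\cdot)=0$. Part 3) of Lemma~\ref{LRic} gives $\rho(e_1,\cdot)=\rho(e_2,\cdot)=0$. As $\im N+\Span\{e_1,e_2\}$ has codimension one, $\rho=0$. But $\fz(N)$ acts non-trivially on $\mathcal S$.

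Let $A=N$ be of type $(k)$. Then $k=2m+1$, $m\geq1$, and $\fz(N)$ has the basis $\omega_j=g(N^{2j+1}\cdot,\cdot)$, $0\le j<m$. Write $R=\sum c_{jl}\,\omega_j\otimes\omega_l$. The tensor $R(X,Y,Z,N^2W)$ is skew in both pairs and satisfies the Bianchi identity in $X,Y,Z$. So it is pair symmetric, which means that
\[
R(N^2X,Y,Z,W)=R(X,Y,N^2Z,W).
\]
Hence $c_{j-1,l}=c_{j,l-1}$ for $0\le j,l<m$, where coefficients with an index $-1$ are zero. It follows that $c_{jl}=0$ for $j+l<m-1$, and that the $c_{jl}$ with $j+l=m-1$ have a common value $c$. Therefore
\[
\Ric=\sum c_{jl}\,g(N^{2j+2l+2}\cdot,\cdot)=mc\,g(N^{2m}\cdot,\cdot).
\]
So $c=0$. Thus $c_{j0}=0$ for all $j$, and all curvature operators lie in $\Span\{N^3,N^5,\dots\}$.
\end{proof}

\subsection{The linearised equation}

From now on $N\neq0$ is nilpotent. The indices $a,b,c$ refer to blocks of size one, and $\partial_a=\partial_{x_a}$. We choose the Jordan basis such that $g_0(\partial_a,\partial_b)=\varepsilon_a\delta_{ab}$. In this subsection and the next, $x$ stands for all the $x_i$, and $y$ for the $y_j$ with $j\in I_2$.

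\begin{Definition}
Let $\cC$ be the space of compatible tensors $u$ such that all $u(\partial_a,\partial_b)$ are constant and
\begin{gather}\label{EC}
\sum_b\varepsilon_b\,\partial_b\Gamma_u(Y,\partial_a,\partial_b)=0\qquad\text{for all $Y$ and $a$.}
\end{gather}
Let $\cC_d\subset\cC$ consist of the homogeneous polynomial tensors of degree $d$.
\end{Definition}

Every compatible $u$ with $u(\partial_a,\cdot)=0$ for all $a$ belongs to $\cC$. In particular, the conditions are void if there is no block of size one.

\begin{Lemma}\label{LHess}
Let $g\in\cC$ and $g(0)=g_0$. Then each homogeneous term of the Taylor series of $\Ric$ equals $G_1(\Phi)=\sum\Phi_{y_iy_j}dx_i\cdot dx_j$ for a homogeneous polynomial $\Phi(x,y)$. The same holds for $\Ric^u$ if $u\in\cC_d$, $d\ge2$.
\end{Lemma}

\begin{proof}
The $\partial_a$ give an orthonormal frame of $\mathcal S$. Its connection form is $Y\mapsto\Gamma_g(Y,\partial_a,\partial_b)$, and this form vanishes on every $\partial_c$. Hence $R(\partial_c,Y,\partial_a,\partial_b)=\partial_c\Gamma_g(Y,\partial_a,\partial_b)$. By \eqref{EC} and Lemma~\ref{LRic}, we get $\Ric(\partial_a,\cdot)=0$. By the same lemma, $\Ric$ is compatible and vanishes on $\im N$.

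These properties pass to each homogeneous term. By the proof of Proposition~\ref{Pnf}, such a term equals $G_1(f)$ with $f$ homogeneous and $H_{aj}=0$ for all $a$ and $j$. So $f$ contains no auxiliary variable. For the last assertion take $g=g_0+u$.
\end{proof}

Let $k$ be the smallest block size, and put $m=\max(1,\lfloor k/2\rfloor)$. Every polynomial $\Theta(x,y)$ is a potential of level $2m-1$, and we abbreviate $G(\Theta)=G_{2m-1}(\Theta)$. If blocks of size one occur, then $m=1$ and $G(\Theta)(\partial_a,\cdot)=0$. So $G(\Theta)\in\cC$ in all cases. If $\Theta$ is homogeneous of degree $d+2$, then $G(\Theta)\in\cC_d$.

We identify a polynomial $P(\xi,\eta)$ with the operator $P(\partial_x,\partial_y)$. For given $\xi=(\xi_i)$ and $\eta=(\eta_j)_{j\in I_2}$, consider the following forms on $V$ with values in $B=\RR[s]/(s^m)$:
\[
\varphi=\sum\xi_i\bx_i+\sum\eta_j\by_j,\qquad \psi=\varphi\circ N,\qquad \beta=d\varphi\wedge d\psi .
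\]
We have $\psi\circ N=s\varphi$. Hence the coefficients of $\beta$ lie in $\fz(N)$, and $\beta(N^2X,Y)=s\beta(X,Y)$. A subscript $0$ denotes the value at $s=0$. Thus $\varphi_0=\sum\xi_ix_i+\sum\eta_jy_j$ and $\psi_0=\sum\eta_jx_j$. Let $\Theta=F(\varphi_0)$ for a polynomial $F$ in one variable. Then \eqref{EG2} and \eqref{E2d} give
\begin{gather}\label{EGF}
G(\Theta)=[s^{m-1}]F''(\varphi)\big(d\psi^2-s\,d\varphi^2\big),\qquad R^{G(\Theta)}=\tfrac12[s^{m-1}]F^{(4)}(\varphi)\,\beta\otimes\beta .
\end{gather}
Polynomials of this kind span the space of all polynomials in $(x,y)$.

\begin{Lemma}\label{LD}
There is a non-zero quadratic form $D(\xi,\eta)$ such that $\Ric^{G(\Theta)}=-\frac12G_1(D\Theta)$ for all polynomials $\Theta$. Consequently, for every homogeneous $\Phi(x,y)$ there is a homogeneous $\Theta$ of degree $\deg\Phi+2$ with $\Ric^{G(\Theta)}=G_1(\Phi)$.
\end{Lemma}

\begin{proof}
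Let $(\cdot,\cdot)$ be the metric dual to $g_0$, extended $B$-bilinearly. Since $N$ is skew-symmetric, $(d\varphi,d\psi)=0$ and $(d\psi,d\psi)=-s(d\varphi,d\varphi)$. So the Ricci contraction of $\beta\otimes\beta$ is
\[
-(d\varphi,d\varphi)\big(d\psi^2-s\,d\varphi^2\big).
\]
We use $dz_{j,r'}=dz_{j,k_j-1}\circ N^{k_j-1-r'}$ and move the power of $N$ to the other argument. This shows that
\[
(dz_{i,r},dz_{j,r'})=\begin{cases}0,&r+r'<k-1,\\ (-1)^r\gamma_{ij},&r+r'=k-1,\ k_i=k_j=k,\end{cases}
\]
where $\gamma_{ij}=(dz_{i,0},dz_{j,k-1})$ for $k_i=k_j=k$. The matrix $(\gamma_{ij})$ is invertible by Lemma~\ref{Lnd} applied to $V^*$, and it is symmetric for odd $k$.

The coefficient of $s^\mu$ in $(d\varphi,d\varphi)$ contains only products with $r+r'\le2\mu+2$. If $0\le\mu\le m-2$, then $2\mu+2\le 2m-2<k-1$, and the coefficient vanishes. Hence $(d\varphi,d\varphi)=D(\xi,\eta)s^{m-1}$ for a quadratic form $D$. In the variables of the blocks of size $k$, the form $D$ has the component
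\[
\sum\gamma_{ij}\xi_i\xi_j\quad(k=1),\qquad 2m\sum\gamma_{ij}\xi_i\eta_j\quad(k=2m),\qquad -m\sum\gamma_{ij}\eta_i\eta_j\quad(k=2m+1).
\]
So $D\ne0$. For $\Theta=F(\varphi_0)$, equation \eqref{EGF} now gives
\[
\Ric^{G(\Theta)}=-\tfrac12D(\xi,\eta)F^{(4)}(\varphi_0)\,d\psi_0^2=-\tfrac12G_1(D\Theta).
\]
The general case follows by linearity. Finally, the operator $D$ maps homogeneous polynomials of degree $e+2$ onto those of degree $e$, because its transpose is multiplication by $D$.
\end{proof}

By the \emph{values} of $R^u$ we mean the 2-forms $R^u(X,Y,\cdot,\cdot)$ at all points of $V$.

\begin{Proposition}\label{Pspan}
Suppose that the Jordan type of $N$ is not of the form $(l)$ or $(l,1,1)$, and let $d_0\geq2$. Then $\fz(N)$ is spanned by the values of the tensors $R^u$ with $u\in\cC_d$, $d\ge d_0$ and $\Ric^u=0$.
\end{Proposition}

\begin{proof}
Let $\Lambda$ be a linear form on $\fz(N)$ that annihilates all these values. We show in three steps that $\Lambda=0$.

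\emph{Step 1: $\Lambda$ annihilates the values of $R^{G(\Theta)}$ for every $\Theta$.} Write $\Lambda(\beta)=\sum_{r<m}\sigma_rs^r$. The $\sigma_r$ are quadratic forms in $(\xi,\eta)$. By \eqref{EGF} it suffices to show that they vanish. Suppose not, and let $\sigma_r$ be the first non-zero one. Then \eqref{EGF} gives
\[
\Lambda\big(R^{G(\Theta)}(N^{2(m-1-r)}X,Y,\cdot,\cdot)\big)=\tfrac12P\Theta,\qquad P(\xi,\eta):=\beta_0(X,Y)\,\sigma_r,
\]
first for $\Theta=F(\varphi_0)$ and then for all $\Theta$.

Fix $e\ge d_0+3$. By Lemma~\ref{LD} and the choice of $\Lambda$, the quartic operator $P$ kills every homogeneous $\Theta$ of degree $e$ that is killed by all the operators $\eta_i\eta_jD$. By duality, the product of $P$ with any monomial of degree $e-4$ lies in the ideal generated by the $\eta_i\eta_jD$. Take the coprime monomials $\xi_1^{e-4}$ and $\eta_j^{e-4}$. They show that $P=DQ$ for a quadratic form $Q$. Moreover, $\xi_1^{e-4}Q$ lies in the ideal generated by the $\eta_i\eta_j$. Hence $Q$ depends on $\eta$ only.

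There are at least two blocks. Choose $j\in I_2$ and $i\ne j$, and put $\eta_i=0$ if $k_i=1$. Taking $(X,Y)=(\partial_{y_j},\partial_{x_j})$ and $(X,Y)=(\partial_{x_i},\partial_{x_j})$, we obtain
\[
\eta_j^2\sigma_r=DQ_1(\eta),\qquad (\xi_i\eta_j-\xi_j\eta_i)\sigma_r=DQ_2(\eta).
\]
Thus $(\xi_i\eta_j-\xi_j\eta_i)Q_1=\eta_j^2Q_2$. The coefficient of $\xi_i$ gives $Q_1=0$. Hence $\sigma_r=0$, which is a contradiction.

\emph{Step 2: $\Lambda$ annihilates the values of $R^u$ for every $u\in\cC_d$, $d\ge d_0$.} By Lemmas~\ref{LHess} and~\ref{LD}, there is a $\Theta$ with $G(\Theta)\in\cC_d$ and $\Ric^{u-G(\Theta)}=0$. Now apply Step 1.

\emph{Step 3: $\Lambda=0$.} Let $e$ be large. The tensors $u_i^e$ from \eqref{Eqi} belong to $\cC$. So do the $u_{ij}^e$ from \eqref{Eqij}, unless $k_i=k_j=1$, because $u(\partial_a,\partial_b)$ and $\Gamma_u(Y,\partial_a,\partial_b)$ vanish for them. Evaluate \eqref{ERu} at a point where all $x_i$ and $y_j$ are non-zero. The factors $(\bz_i\bz_j^*)^{e-1}$ and $\by_i^{e-2}$ are units there, so the values span the corresponding $\beta_{ij}^r$ and $\beta_i^r$. Hence $\Lambda$ kills all elements of the basis \eqref{Ebasis}, except possibly the $dx_a\wedge dx_b$. In other words, it kills every element of $\fz(N)$ whose restriction to $V_1=\Span\{\partial_a\}$ is zero.

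Let $a\ne b$ and $j\in I_2$. By our assumption on the Jordan type there is a fourth block $i\notin\{a,b,j\}$. Put
\[
u=x_j^e\,x_i\,x_a\;dx_b\cdot dx_j .
\]
This tensor comes from a potential of level one, so it is compatible. It vanishes on $V_1\times V_1$. The restriction of $\Gamma_u(Y,\cdot,\cdot)$ to $V_1$ is
\[
\tfrac14\,dx_j(Y)\,x_j^e\big(x_i\,dx_a\wedge dx_b+x_a\,dx_i\wedge dx_b\big),
\]
where the second term is absent if $k_i>1$. Neither coefficient depends on a variable that occurs in its 2-form. So \eqref{EC} holds and $u\in\cC$. The restriction of $R^u(\partial_{x_i},\partial_{x_j},\cdot,\cdot)$ to $V_1$ equals $\frac14x_j^e\,dx_a\wedge dx_b$. By Step 2, $\Lambda(dx_a\wedge dx_b)=0$.
\end{proof}

\subsection{Realisation by Ricci-flat metrics}

Consider a real-analytic system $\mathcal F(z,j^2g)=0$ of second-order equations. A \emph{formal solution of order $d\ge2$} is a $d$-jet at $0$ for which $\mathcal F(z,j^2g)=O(|z|^{d-1})$. We need the following form of the Cartan--K\"ahler theorem.

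\begin{Theorem}[{\cite[Appendix]{M}}]\label{TM}
Let $\jmath$ be a formal solution of order $d$. Suppose that, for all $d'\ge d$, every formal solution of order $d'$ that extends $\jmath$ can be extended to one of order $d'+1$. Then $\jmath$ is the $d$-jet of a real-analytic solution.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{T3}]
The conditions are necessary by Proposition~\ref{Pexc}. Let $A=N$ be nilpotent and not of an excluded type. We consider the system $g\in\cC$, $\Ric(g)=0$, to which we add the derivatives, up to order two, of its equations of lower order. Its formal solutions of order $d$ with value $g_0$ at $0$ are the polynomials
\[
g=g_0+u_1+\dots+u_d,\qquad u_e\in\cC_e,\qquad \Ric(g)=O(|z|^{d-1}).
\]
The constant metric $g_0$ is an example.

Every such $g$ extends to order $d+1$. Indeed, by Lemma~\ref{LHess} the term of degree $d-1$ of $\Ric(g)$ has the form $G_1(\Phi)$. By Lemma~\ref{LD} there is a $u_{d+1}\in\cC_{d+1}$ with $\Ric^{u_{d+1}}=-G_1(\Phi)$. Then $\Ric(g+u_{d+1})=O(|z|^d)$.

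For a formal solution $g$ of order $d$, let $E(g)\subset\fz(N)$ be the span of the 2-forms
\[
(\nabla^eR)_0(X_1,\dots,X_e;X,Y,\cdot,\cdot),\qquad e\le d-2 .
\]
These depend only on the $d$-jet. Among the formal solutions of all orders with value $g_0$, choose $g$ such that $\dim E(g)$ is maximal, and let $d$ be its order.

Suppose that $E(g)\ne\fz(N)$. By Proposition~\ref{Pspan} there are $d'>d$ and $u\in\cC_{d'}$ such that $\Ric^u=0$ and some value of $R^u$ is not in $E(g)$. Since $R^u$ is homogeneous of degree $d'-2$, some value of the constant tensor $\partial^{d'-2}R^u$ is not in $E(g)$ either. Extend $g$ to a formal solution $g'$ of order $d'$. Then $g'+u$ is another such extension. The tensors $(\nabla^{d'-2}R)_0$ of $g'+u$ and $g'$ differ by $\partial^{d'-2}R^u$. So one of $E(g')$ and $E(g'+u)$ is strictly larger than $E(g)$. This contradicts the choice of $g$, and hence $E(g)=\fz(N)$.

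By Theorem~\ref{TM}, $g$ is the $d$-jet of a real-analytic Ricci-flat metric in $\cC$ on a small ball. The field $N$ is parallel for this metric, so the holonomy algebra is contained in $\fz(N)$. The holonomy algebra also contains the values at $0$ of the curvature and of all its covariant derivatives, and these span $E(g)$. Therefore it equals $\fz(N)$.
\end{proof}

\begin{thebibliography}{99}
\itemsep=0pt
\bibitem{AS} Ambrose W., Singer I.M., A theorem on holonomy, \emph{Trans. Amer. Math. Soc.} \textbf{75} (1953), 428--443.

\bibitem{BT} Bolsinov A., Tsonev D., On a new class of holonomy groups in pseudo-Riemannian geometry, \emph{J. Differential Geom.} \textbf{97} (2014), 377--394, arXiv:1107.2361.

\bibitem{Bo} Boubel C., On the algebra of parallel endomorphisms of a pseudo-Riemannian metric, \emph{J. Differential Geom.} \textbf{99} (2015), 77--123, arXiv:1207.6544.

\bibitem{Bo2} Boubel C., The algebra of parallel endomorphisms of a pseudo-Riemannian metric: semi-simple part, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{159} (2015), 219--237, arXiv:1402.6642.

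\bibitem{Br} Bryant R.L., Pseudo-Riemannian metrics with parallel spinor fields and vanishing Ricci tensor, in Global Analysis and Harmonic Analysis, \emph{S\'emin. Congr.}, Vol.~4, Soc. Math. France, Paris, 2000, 53--94.

\bibitem{D} Dunajski M., Null K\"ahler geometry and isomonodromic deformations, \emph{Comm. Math. Phys.} \textbf{391} (2022), 77--105, arXiv:2010.11216.

\bibitem{E} Eisenhart L.P., Symmetric tensors of the second order whose first covariant derivatives are zero, \emph{Trans. Amer. Math. Soc.} \textbf{25} (1923), 297--306.

\bibitem{FK} Fino A., Kath I., Local Type I metrics with holonomy in ${\rm G}_2^*$, \emph{SIGMA} \textbf{14} (2018), 081, arXiv:1705.00023.

\bibitem{Ga} Galaev A.S., Holonomy of Einstein Lorentzian manifolds, \emph{Classical Quantum Gravity} \textbf{27} (2010), 075008.

\bibitem{Gq} Gasqui J., Sur la r\'esolubilit\'e locale des \'equations d'Einstein, \emph{Compositio Math.} \textbf{47} (1982), 43--69.

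\bibitem{KS} Kru\v{c}kovi\v{c} G.I., Solodovnikov A.S., Constant symmetric tensors in Riemannian spaces, \emph{Izv. Vys\v{s}. U\v{c}ebn. Zaved. Matematika} (1959), no.~3, 147--158.

\bibitem{L} Lehmann-Lejeune J., Int\'egrabilit\'e des $G$-structures d\'efinies par une 1-forme 0-d\'eformable \`a valeurs dans le fibr\'e tangent, \emph{Ann. Inst. Fourier (Grenoble)} \textbf{16} (1966), 329--387.

\bibitem{M} Malgrange B., \'Equations de Lie.~II, \emph{J. Differential Geom.} \textbf{7} (1972), 117--141. Appendix: Sur le th\'eor\`eme de Cartan--K\"ahler; see also \emph{Cours de l'Institut Fourier} \textbf{8} (1971--1972), 52--58.

\bibitem{Th} Thompson G., The integrability of a field of endomorphisms, \emph{Math. Bohem.} \textbf{127} (2002), 605--611.

\bibitem{W} Wu H., On the de Rham decomposition theorem, \emph{Illinois J. Math.} \textbf{8} (1964), 291--311.
\end{thebibliography}

\end{document}
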